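\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Fl}{\op{Fl}}
\newcommand{\Gr}{\op{Gr}}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\im}{\op{im}}
\newcommand{\fac}{\op{fac}}
\newcommand{\sub}{\op{sub}}
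\newcommand{\ev}{\op{ev}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\ssf}{\mathsf{f}}
\newcommand{\sh}{\mathsf{h}}
\numberwithin{equation}{section}

\title{Ramified convolution by integration over rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Fei's theorem that monodromy traces on the flag varieties of a preprojective species over $\C((t))$ form the positive enveloping algebra of a symmetrizable Kac--Moody algebra. We show that the monodromy trace defines an integral, with a Fubini rule, for functions on rational points. The Serre relations and faithfulness then both follow from one commutator, computed by linear algebra over the vertex fields. We also derive the integral monodromy basis.
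\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Historical background}
Let $C=(c_{ij})_{i,j\in I}$ be a generalized Cartan matrix, and let $D=\op{diag}(d_i)$ be a matrix of positive integers such that $DC$ is symmetric. The positive part of the enveloping algebra of $\mathfrak g(C)$ is $U^+_\Q=T_\Q/J_C$. Here $T_\Q=\Q\langle z_i:i\in I\rangle$, and the ideal $J_C$ is generated by the elements $(\op{ad}z_i)^{1-c_{ij}}z_j$ with $i\ne j$. We write $e_i$ for the class of $z_i$, and grade both algebras by $\N^I$ with $\deg z_i=\alpha_i$, the $i$th unit vector.

For symmetric $C$, Lusztig realized $U^+_\Q$ by constructible functions on nilpotent preprojective modules \cite{L91,L00}. Nakajima realized the integrable modules in a similar way \cite{Nak}. His construction can be phrased in terms of the submodules of an injective module \cite{L00b,GLSV,ST}. For general $C$, the crystal was obtained from species by Nandakumar and Tingley \cite{NT}, and from the algebras $\Pi(C,D)$ by Gei\ss, Leclerc and Schr\"oer (GLS) \cite{GLSIV}. Convolution on $\Pi(C,D)$ does not in general satisfy the Serre relations of $C$. Shi \cite{Shi} has determined when it produces the positive part of some Kac--Moody enveloping algebra.

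Fei \cite{Fei} recovered $U^+_\Q$ itself from a species over $\C((t))$. His proof, the only one we know, has two separate parts. The Serre relations are proved in a Grothendieck group of sheaves modulo induced classes, by splitting the vertex fields and computing the Galois action on the cohomology of relative flag varieties. Faithfulness is deduced from the GLS component count together with integral charts, or alternatively from Schofield's theorem for a covering quiver. We replace both parts by one argument that uses none of these ingredients.

\subsection{Ramification and rational points}
Let $K=\C((t))$ and $K_i=\C((t^{1/d_i}))$. Fix a prime $\ell$ and a topological generator $\sigma$ of $\op{Gal}(\overline K/K)\cong\widehat\Z$. A \emph{variety} is a separated $K$-scheme of finite type. Its \emph{monodromy trace} is
\[ \chi_\sigma(X)=\sum_q(-1)^q\Tr\bigl(\sigma\mid H^q_c(X_{\overline K},\Q_\ell)\bigr). \]
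Our point of view is that $\chi_\sigma(X)$ is the volume of the set $X(K)$, and that such volumes can be computed fibre by fibre over rational points alone. For example, the lines in $K_i^n$ are the rational points of $n$ affine cells, so they have volume $n$. The other points of the Weil restriction of $\mathbb P^{n-1}$, which raise its Euler characteristic to $n^{d_i}$, can be ignored. This example is the only volume computation involving the fields $K_i$ that we need.

\subsection{Main results}
The ramified preprojective species $\Gamma_d$ is recalled in Section~\ref{sec:species}. Let $S_i$ be the module with $K_i$ at the vertex $i$ and zero elsewhere. Given a nilpotent module $M$ and a word $w=(i_1,\dots,i_h)$, let $\Fl^R_w(M)$ be the scheme of balanced ascending flags of type $w$. Its rational points are the composition series of $M$ with factors $S_{i_1},\dots,S_{i_h}$. Put $F_w(M)=\chi_\sigma(\Fl^R_w(M))$, and let $\Mcal_\sigma(\Gamma_d)$ be the $\Q$-span of the functions $F_w$. The main theorem of \cite{Fei} is the following.

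\begin{maintheorem}[Ramified convolution {\cite[Theorem~A]{Fei}}]\label{thmA}
Let $C$ and $D$ be arbitrary as above. Under geometric convolution and the coproduct $(\Delta f)(M,N)=f(M\oplus N)$, the space $\Mcal_\sigma(\Gamma_d)$ is a graded connected cocommutative Hopf algebra. There is an isomorphism of graded Hopf algebras
\[ U^+_\Q\xrightarrow{\sim}\Mcal_\sigma(\Gamma_d),\qquad e_i\longmapsto F_i. \]
\end{maintheorem}

The species has an integral form $\PP_d$, whose reduction $\Pi_k=\PP_d/t^k\PP_d$ is $\Pi(C,kD)^{\mathrm{op}}$. Let $\Bcal_k(\br)$ be the set of maximal components of the variety of $E$-filtered $\Pi_k$-modules of rank $\br$; see Section~\ref{sec:basis}. Let $U^+_\Z$ be the subring generated by the divided powers $e_i^{(p)}=e_i^p/p!$.

\begin{maintheorem}[Generic monodromy basis {\cite[Theorem~B]{Fei}}]\label{thmB}
For $l\le k$, reduction maps each component in $\Bcal_k(\br)$ dominantly to a component in $\Bcal_l(\br)$. This gives compatible bijections, which respect the top and socle crystals. The generic points of the components over $Z\in\Bcal_1(\br)$ define a functional $\lambda_Z^\mon$ on $U^+_{\Q,\br}$ that depends on no choices, and
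\[ U^+_{\Z,\br}\longrightarrow\Z^{\Bcal_1(\br)},\qquad u\longmapsto(\lambda^\mon_Z(u))_Z, \]
is an isomorphism. Hence $U^+_\Z$ has a basis $\{b^\mon_Z\}$ dual to these functionals.
\end{maintheorem}

We do not treat the other results of \cite{Fei}, such as the counterexample to the Support Conjecture, the acyclic realization, or the Serre relation at the level of sheaves.

\subsection{Proof and organization}
Section~\ref{sec:species} embeds a nilpotent module in a hull whose submodules satisfy a simple dimension formula. Section~\ref{sec:integral} constructs the integral. In Section~\ref{sec:action} we integrate over the submodules just below and just above a given one. The resulting operators satisfy $[\se_i,\ssf_j]=\delta_{ij}\sh_i$. The theory of $\mathfrak{sl}_2$ then gives the Serre relations, and letting the weight grow shows that there are no further relations.

The proof of Theorem~\ref{thmA} quotes only general facts on \'etale cohomology, resolution of singularities, and the presentations of $\mathfrak g(C)$ and of its integrable modules. Resolution enters \cite{Fei} as well, through the trace formula of Nicaise \cite{Nic}.

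Both techniques have a history. Theorem~\ref{thm:points} is proved by A'Campo's computation of nearby cycles \cite{AC}, carried out with coefficients. Its constant-coefficient case is in \cite{Nic}; see \cite{HL} for a related motivic approach. The operators and their commutator are Nakajima's \cite[Section~10]{Nak}, in the form given in \cite[Section~5]{GLSV}. The contribution here is that, once combined, these techniques apply to the species without splitting it.

Section~\ref{sec:basis} proves Theorem~\ref{thmB} and is not needed for Theorem~\ref{thmA}. It is a condensed form of the argument in \cite[Sections~5--6]{Fei}, without the explicit charts, and it relies on the same theorems of GLS.

\section{The ramified species}\label{sec:species}
In Sections~\ref{sec:species}--\ref{sec:action} we allow any algebraically closed field $\Bbbk\supseteq\C$ in place of $\C$. Thus $\OO=\Bbbk[[t]]$ and $K=\Bbbk((t))$. The ring $\OO_i=\OO[x_i]/(x_i^{d_i}-t)$ has fraction field $K_i$.

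\subsection{Incoming and outgoing maps}
For $c_{ij}<0$, put $g_{ij}=\gcd(|c_{ij}|,|c_{ji}|)$ and $f_{ij}=|c_{ij}|/g_{ij}$, and fix signs $\epsilon_{ij}=-\epsilon_{ji}$. The $\OO$-algebra $\PP_d$ is given by the quiver with loops $x_i$ and arrows $a_{ij}^{(c)}:i\to j$, for $1\le c\le g_{ij}$, with the relations
\[ x_i^{d_i}=t1_i,\qquad x_i^{f_{ji}}a_{ij}^{(c)}=a_{ij}^{(c)}x_j^{f_{ij}},\qquad
\sum_{j,c}\epsilon_{ij}\sum_{q=0}^{f_{ji}-1}x_i^qa_{ij}^{(c)}a_{ji}^{(c)}x_i^{f_{ji}-1-q}=0. \]
We put $\Gamma_d=K\otimes_\OO\PP_d$ and use right modules.

Since $d_i/f_{ji}=d_j/f_{ij}$ is an integer, identifying $x_i^{f_{ji}}$ with $x_j^{f_{ij}}$ gives a common subring $\OO_{ij}$ of $\OO_i$ and $\OO_j$. The first two relations say that $M_i$ is an $\OO_i$-module and that the arrows between $i$ and $j$ are $\OO_{ij}$-linear. As in \cite[Section~5]{GLSI} and \cite[Section~1.3]{Fei}, set
\[ W_i(M)=\bigoplus_{j,c}M_j\otimes_{\OO_{ij}}\OO_i, \]
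and define $\OO_i$-linear maps $A_i:W_i(M)\to M_i$ and $B_i:M_i\to W_i(M)$ on the summand $(j,c)$ by
\[ A_i(v\otimes y)=va_{ji}^{(c)}y,\qquad B_i(v)_{j,c}=\epsilon_{ij}\sum_{q=0}^{f_{ji}-1}vx_i^{f_{ji}-1-q}a_{ij}^{(c)}\otimes x_i^q. \]
An $\OO_i$-linear map $M_i\to M_j\otimes_{\OO_{ij}}\OO_i$ is determined by its coefficient of $x_i^{f_{ji}-1}$, and this coefficient can be any $\OO_{ij}$-linear map. So prescribing the arrows that leave $i$ is the same as prescribing $B_i$. The third relation reads $A_iB_i=0$. The \emph{$i$-top} and \emph{$i$-socle} of $M$ are $\fac_i(M)=\op{coker}A_i$ and $\sub_i(M)=\ker B_i$.

For $\Gamma_d$-modules, dimensions at the vertex $i$ are taken over $K_i$. The \emph{rank} of $M$ is $\br=(\dim M_i)_{i\in I}$, and $|\br|=\sum_ir_i$. We have
\[ \dim W_i(M)=\sum_{j\ne i}|c_{ij}|r_j=2r_i-(C\br)_i. \]
A \emph{nilpotent} module is a finite-dimensional one killed by a power of the ideal generated by the $a^{(c)}_{ij}$. Equivalently, its composition factors are among the $S_i$. We write $P\subset_iU$ when $P$ is a submodule of $U$ with $U/P\cong S_i$. Such submodules $P$ correspond to the hyperplanes in $\fac_i(U)$. For $U\subseteq M$, the submodules $P$ of $M$ with $U\subset_iP$ correspond to the lines in
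\[ \sub_i(M/U)=B_i^{-1}(W_i(U))/U_i. \]

\subsection{A hull}
The following module plays the part of the injective hull in \cite{GLSV}. We construct it directly.

\begin{lemma}\label{lem:hull}
Let $M$ be nilpotent, and put $\mu_i=\dim\sub_i(M)$. There is a chain of nilpotent modules $M=Q^0\subseteq Q^1\subseteq\cdots$, with union $Q$, such that every submodule $U\subseteq Q$ of finite rank $\br$ lies in $Q^{|\br|}$ and satisfies
\begin{gather}
r_i\le\mu_i+\sum_{j\ne i}|c_{ij}|r_j,\label{eq:bound}\\
\dim\fac_i(U)-\dim\sub_i(Q/U)=(C\br)_i-\mu_i.\label{eq:dimension}
\end{gather}
\end{lemma}
\begin{proof}
Given $Q^n$, choose for each $i$ a complement $L_i$ to $\im B_i$ in $\ker A_i\subseteq W_i(Q^n)$. Put $Q^{n+1}_i=Q^n_i\oplus L_i$, and extend $B_i$ by the inclusion of $L_i$ in $W_i(Q^n)$. The relations $A_iB_i=0$ still hold. All the arrows $a_{ij}^{(c)}$ map $Q^{n+1}$ into $Q^n$, so $Q^{n+1}$ is nilpotent. The kernel of $B_i$ is unchanged, and $B_i(Q_i^{n+1})=W_i(Q^n)\cap\ker A_i$. On the union we therefore have
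\[ \ker B_i=\sub_i(M),\qquad \im B_i=\ker A_i. \]

Suppose that $P\subset_iU\subseteq Q$ and $P\subseteq Q^n$. Then $B_i(U_i)\subseteq W_i(Q^n)\cap\ker A_i=B_i(Q_i^{n+1})$, so $U\subseteq Q^{n+1}$. Induction along a composition series gives the first assertion. The inclusion $B_i(U_i)\subseteq W_i(U)$ gives \eqref{eq:bound}. Finally, $B_i$ maps $B_i^{-1}(W_i(U))$ onto $W_i(U)\cap\ker A_i$ with kernel of dimension $\mu_i$. Hence
\[ r_i+\dim\sub_i(Q/U)=\mu_i+\dim W_i(U)-\bigl(r_i-\dim\fac_i(U)\bigr), \]
which is \eqref{eq:dimension}.
\end{proof}

\section{Integration over rational points}\label{sec:integral}
The trace $\chi_\sigma$ is additive over stratifications and multiplicative on products. Tate twists are trivial because $K$ contains all roots of unity. Thus $\chi_\sigma(\mathbb A^n)=1$ and $\chi_\sigma(\mathbb G_m)=0$. Traces on complexes will always be alternating traces on cohomology.

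\subsection{Reduction to finitely many points}
\begin{theorem}\label{thm:points}
Let $f_b:X_b\to Y$ be finitely many morphisms of varieties. There are finitely many points $y_a\in Y(K)$ and integers $\nu_a$ such that, for every $b$,
\[ \chi_\sigma(X_b)=\sum_a\nu_a\,\chi_\sigma\bigl(f_b^{-1}(y_a)\bigr). \]
\end{theorem}
\begin{proof}
After stratifying $Y$, we may assume that it is smooth, affine and connected, and that all the sheaves $R^qf_{b!}\Q_\ell$ are lisse. Let $\mathcal G$ range over their duals, and put $\tau=\sigma^{-1}$. By the Leray spectral sequence, base change and Poincar\'e duality, it suffices to find $y_a$ and $\nu_a$ such that
\begin{equation}\label{eq:goal}
\Tr\bigl(\tau\mid R\Gamma(Y_{\overline K},\mathcal G)\bigr)=\sum_a\nu_a\Tr(\tau\mid\mathcal G_{y_a})
\end{equation}
for these finitely many lisse sheaves $\mathcal G$.

By resolution of singularities \cite{Hir}, $Y$ is the complement of a strict normal crossings divisor $\mathscr D$ in a regular scheme $\mathscr Y$ that is proper over $\OO$. Let $\mathscr Y_0$ be the closed fibre, and let $\Psi$ be the complex of nearby cycles of $Rj_*\mathcal G$, where $j:Y\to\mathscr Y_K$ is the inclusion. It is a constructible complex on $\mathscr Y_0$ with an action of $\tau$, and $R\Gamma(Y_{\overline K},\mathcal G)=R\Gamma(\mathscr Y_0,\Psi)$; see \cite[Exp.~XIII]{SGA7} and \cite[Th.~finitude]{SGA4h}.

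Cut $\mathscr Y_0$ into connected strata $P_a$ on which the cohomology sheaves of all the complexes $\Psi$ are lisse, and choose closed points $p_a\in P_a$. In characteristic zero, a lisse sheaf of rank $r$ on $P_a$ has compactly supported Euler characteristic $r\chi_c(P_a)$ \cite{Ill}. Applying this to the generalized eigensheaves of $\tau$ gives
\begin{equation}\label{eq:strata}
\Tr\bigl(\tau\mid R\Gamma(Y_{\overline K},\mathcal G)\bigr)=\sum_a\chi_c(P_a)\Tr(\tau\mid\Psi_{p_a}).
\end{equation}

Fix $p=p_a$. In the strict localization of $\mathscr Y$ at $p$, the divisor $\mathscr D$ is $u_1\cdots u_n=0$, and $t$ is a unit times $u_1^{m_1}\cdots u_n^{m_n}$. Let $V$ be the complement of $\mathscr D$ in this local scheme, so that $\Psi_p=R\Gamma(V_{\overline K},\mathcal G)$. By Abhyankar's lemma and purity \cite[Exp.~I, \S3]{SGA7}, adjoining all roots of the $u_e$ gives a simply connected acyclic cover of $V$ with group $\pi=\widehat\Z^n$. The map $\pi\to\op{Gal}(\overline K/K)=\widehat\Z$ is given by $(m_1,\dots,m_n)$; let $\pi'$ be its kernel. Put $m=\gcd(m_1,\dots,m_n)$. There are three cases.

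If $m>1$, then $\tau$ permutes the $m$ components of $V_{\overline K}$ cyclically, so its trace on $\Psi_p$ is zero.

Suppose that $m=1$ and $n>1$. Then $\Psi_p=R\Gamma(\pi',G)$, where $G$ is the representation of $\pi$ defined by $\mathcal G$, and $\tau$ acts through a lift to the abelian group $\pi$. Write $\pi'=\pi''\times\widehat\Z$, with $\gamma$ generating the last factor. The group $H^q(\pi',G)$ is an extension of the kernel of $\gamma-1$ on $H^q(\pi'',G)$ by its cokernel on $H^{q-1}(\pi'',G)$. The lift commutes with $\gamma$, so it has equal traces on the kernel and the cokernel in each degree. The alternating trace is again zero.

If $m=n=1$, then $\mathscr Y$ is smooth over $\OO$ at $p$, and $\mathscr D$ is locally the closed fibre. By Hensel's lemma there is a section through $p$, whose generic point is some $y_a\in Y(K)$. Here $\pi'=1$, so restriction to this point identifies $\Psi_p$ with $\mathcal G_{y_a}$, compatibly with $\tau$.

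The case that occurs does not depend on $\mathcal G$. Keeping the indices $a$ of the third kind, with $\nu_a=\chi_c(P_a)$, turns \eqref{eq:strata} into \eqref{eq:goal}.
\end{proof}

Taking the identity morphism shows that $\chi_\sigma(Y)$ is an integer. For constant $\mathcal G$, the proof identifies it with the Euler characteristic of the set of points of the third kind. So it does not depend on $\ell$ or $\sigma$, as was shown in \cite[Corollary~6.5]{Nic}.

\subsection{Trace functions}
A morphism $f:X\to Y$ defines a function $[f]:Y(K)\to\Z$ by $[f](y)=\chi_\sigma(f^{-1}(y))$. Let $\Tcal(Y)$ be the $\Q$-span of these functions; we call its elements \emph{trace functions}. For $\varphi=\sum_bc_b[f_b]$, with $f_b:X_b\to Y$, set
\[ \int_Y\varphi=\sum_bc_b\,\chi_\sigma(X_b). \]
By Theorem~\ref{thm:points} the right side equals $\sum_a\nu_a\varphi(y_a)$. It therefore vanishes when $\varphi$ is zero on $Y(K)$, and \emph{the integral depends only on the function $\varphi$}. The \emph{volume} of $Y(K)$ is $\int_Y1=\chi_\sigma(Y)$.

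\begin{proposition}\label{prop:rules}
Trace functions are closed under products and pullbacks. Moreover, the following hold.
\begin{enumerate}
\item For a subvariety $Z\subseteq Y$, the indicator $1_{Z(K)}$ is a trace function, and $\int_Z\varphi=\int_Y1_{Z(K)}\varphi$. Thus $\int_Z\varphi$ depends only on the set $Z(K)$.
\item \textup{(Fubini)} For $f:X\to Y$ and $\varphi\in\Tcal(X)$, the function $y\mapsto\int_{f^{-1}(y)}\varphi$ belongs to $\Tcal(Y)$, and its integral is $\int_X\varphi$.
\item If $f:X\to Y$ maps $X(K)$ bijectively onto $Z(K)$, then $\int_Xf^*\varphi=\int_Z\varphi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Products and pullbacks of generators are given by fibre products, and $1_{Z(K)}$ comes from the inclusion of $Z$. This gives the first sentence and (1). For (2), if $\varphi=[g]$, then the function in question is $[fg]$, and both integrals equal $\chi_\sigma$ of the source of $g$. By (1), an integral over a variety with at most one rational point is the sum of the values. Hence (3) follows from (2).
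\end{proof}

\subsection{Convolution}
For a nilpotent module $M$, let $\Gr_\br(M)$ be the variety of families of $K$-subspaces of the $M_i$, of $K$-dimensions $d_ir_i$, that are stable under loops and arrows. Its rational points are the submodules of rank $\br$. Let $\Gr(M)$ be the disjoint union of these varieties. Sets of submodules, and of chains of submodules, will be measured in $\Gr(M)$ and its powers.

For a submodule $U\subseteq M$ we have
\begin{equation}\label{eq:volume}
\int_{P\subset_iU}1=\dim\fac_i(U),\qquad\int_{U\subset_iP\subseteq M}1=\dim\sub_i(M/U).
\end{equation}
Indeed, a hyperplane or line in $K_i^n$ is given by a unique linear form or vector whose first nonzero coordinate is $1$. This parametrizes each set bijectively by the rational points of $n$ affine spaces, and Proposition~\ref{prop:rules}(3) applies.

Sending a balanced flag to its members gives a morphism $\Fl^R_w(M)\to\Gr(M)^{h+1}$ that is injective on rational points. By Proposition~\ref{prop:rules}(3), $F_w(M)$ is the volume of the set of chains $0=M^0\subset_{i_1}\cdots\subset_{i_h}M^h=M$. For a concatenated word $vw$, project a chain to the member $U$ that lies between the two subwords. The fibre is the product of the varieties of chains in $U$ and in $M/U$. Hence $U\mapsto F_v(U)F_w(M/U)$ is a trace function with integral $F_{vw}(M)$. It follows that
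\[ (f*g)(M)=\int_{U\in\Gr(M)}f(U)\,g(M/U) \]
is a well-defined product on $\Mcal_\sigma(\Gamma_d)$, and that $F_v*F_w=F_{vw}$. This is the geometric convolution of \cite[Section~4]{Fei}, which satisfies the same identity. We obtain a surjective homomorphism of graded algebras
\[ \ev:T_\Q\longrightarrow\Mcal_\sigma(\Gamma_d),\qquad z_{i_1}\cdots z_{i_h}\longmapsto F_{(i_1,\dots,i_h)}. \]
As a special case of the product,
\begin{equation}\label{eq:last}
F_{wi}(M)=\int_{P\subset_iM}F_w(P).
\end{equation}

\section{The Kac--Moody action and the Hopf structure}\label{sec:action}

\subsection{Raising and lowering operators}
Fix a nilpotent module $M$, and take $Q$ and $\mu$ from Lemma~\ref{lem:hull}. For $n\ge|\br|$, the varieties $\Gr_\br(Q^n)$ have the same rational points, so they have the same space $\Vcal_\br$ of trace functions. The elements of $\Vcal=\bigoplus_\br\Vcal_\br$ are functions on the finite-dimensional submodules of $Q$. Put
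\[ (\se_i\varphi)(U)=\int_{P\subset_iU}\varphi(P),\qquad(\ssf_i\varphi)(U)=\int_{U\subset_iP\subseteq Q}\varphi(P). \]
By Proposition~\ref{prop:rules}, these are operators on $\Vcal$ of degrees $\alpha_i$ and $-\alpha_i$. Let $\sh_i$ act on $\Vcal_\br$ by the scalar $(C\br)_i-\mu_i$.

\begin{proposition}\label{prop:action}
We have $[\se_i,\ssf_j]=\delta_{ij}\sh_i$, and for $i\ne j$,
\[ (\op{ad}\se_i)^{1-c_{ij}}\se_j=0=(\op{ad}\ssf_i)^{1-c_{ij}}\ssf_j. \]
\end{proposition}
\begin{proof}
Fix $U$, and apply Fubini's rule to the projection onto the argument $N$ of $\varphi$. This gives
\[ (\se_i\ssf_j\varphi)(U)=\int_Na(N)\varphi(N),\qquad(\ssf_j\se_i\varphi)(U)=\int_Nb(N)\varphi(N). \]
Here $a(N)$ is the volume of $\{P:P\subset_iU,\ P\subset_jN\}$, and $b(N)$ is the volume of $\{P:U\subset_jP,\ N\subset_iP\}$. If $N\ne U$, the only possible elements of these sets are $U\cap N$ and $U+N$, respectively. Since
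\[ U/(U\cap N)\cong(U+N)/N,\qquad N/(U\cap N)\cong(U+N)/U, \]
the two sets are both empty or both singletons, and $a(N)=b(N)$. The case $N=U$ contributes only when $i=j$. Then \eqref{eq:volume} and \eqref{eq:dimension} give $a(U)-b(U)=(C\br)_i-\mu_i$, where $\br$ is the rank of $U$. This proves the commutator formula.

Fix $i\ne j$, and put $\Vcal[\br]=\bigoplus_{m\in\Z}\Vcal_{\br+m\alpha_i}$. The triple $(\se_i,\sh_i,\ssf_i)$ makes this an $\mathfrak{sl}_2$-module. By \eqref{eq:bound} only finitely many summands are nonzero, so $\se_i$ and $\ssf_i$ act nilpotently. They therefore also act nilpotently on the $\mathfrak{sl}_2$-module $\Hom(\Vcal[\br],\Vcal[\br+\alpha_j])$. In this module $\se_j$ has weight $c_{ij}$ and is killed by $\op{ad}\ssf_i$. It thus generates a finite-dimensional module of lowest weight $c_{ij}$, and is killed by $(\op{ad}\se_i)^{1-c_{ij}}$. The same argument applies to $\ssf_j$, as a highest weight vector in $\Hom(\Vcal[\br],\Vcal[\br-\alpha_j])$.
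\end{proof}

\subsection{The kernel of evaluation}
We use two standard facts. First, $\mathfrak g(C)$ is presented by the Chevalley and Serre relations \cite[Theorem~9.11]{Kac}. Second, for a dominant integral weight $\mu$ with $\mu(h_i)=\mu_i$, the annihilator in $U^+_\Q$ of the lowest weight vector of the irreducible module $L(-\mu)$ is $\sum_iU^+_\Q e_i^{\mu_i+1}$ \cite[Corollary~10.4]{Kac}.

By the first fact and Proposition~\ref{prop:action}, $\C\otimes\Vcal$ is a $\mathfrak g(C)$-module, with $\Vcal_\br$ in weight $-\mu+\sum_ir_i\alpha_i$. The indicator $1_0$ of the zero submodule is a lowest weight vector. Let $u\mapsto\bar u$ be the reversal of words in $T_\Q$, which preserves $J_C$. Induction on \eqref{eq:last} gives $F_w(U)=(\se_{i_h}\cdots\se_{i_1}1_0)(U)$, that is,
\begin{equation}\label{eq:key}
\ev(u)(U)=(\bar u\,1_0)(U)
\end{equation}
for all $u\in T_\Q$ and all finite-dimensional $U\subseteq Q$.

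\begin{theorem}\label{thm:kernel}
The kernel of $\ev$ is $J_C$.
\end{theorem}
\begin{proof}
If $u\in J_C$, then $\bar u$ acts as zero on $\Vcal$. Taking $U=M$ in \eqref{eq:key} gives $\ev(u)(M)=0$, and $M$ was arbitrary.

Conversely, let $u$ be homogeneous of degree $\br$, with $\ev(u)=0$. Choose $M=\bigoplus_iS_i^{r_i}$, so that $\mu_i=r_i$. By \eqref{eq:key}, $\bar u\,1_0=0$. The module generated by $1_0$ has $L(-\mu)$ as a quotient, so the class of $\bar u$ lies in $\sum_iU^+_\Q e_i^{r_i+1}$. This left ideal is zero in degree $\br$. Hence $\bar u\in J_C$, and so $u\in J_C$.
\end{proof}

\subsection{Direct sums}
For a set $S$ of positions in a word $w$, let $w|_S$ be the corresponding subword, and let $S^c$ be the complementary set. The next proof adapts the usual scaling argument; compare \cite[Section~6]{GLS05}.

\begin{proposition}\label{prop:coproduct}
For nilpotent modules $M$ and $N$,
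\[ F_w(M\oplus N)=\sum_SF_{w|_S}(M)\,F_{w|_{S^c}}(N). \]
\end{proposition}
\begin{proof}
The formula holds for the empty word. Assume it for $w$, and compute $F_{wi}(M\oplus N)$ by \eqref{eq:last}. The submodules $P\subset_iM\oplus N$ are the kernels of the nonzero pairs $(\xi,\eta)\in\Hom(M,S_i)\oplus\Hom(N,S_i)$, taken up to $K_i^\times$. Those with $\eta=0$ are the $P'\oplus N$ with $P'\subset_iM$. By induction and \eqref{eq:last}, they contribute the terms in which $S$ contains the last position. Those with $\xi=0$ contribute the other terms.

The remaining $P$ are parametrized bijectively by the pairs in which $\eta\ne0$ and the first nonzero coordinate of $\xi$ is $1$. Fix $\xi$. For $c\in K^\times$, scaling $N$ by $c$ identifies $\ker(\xi,c\eta)$ with $\ker(\xi,\eta)$. So the integrand is constant on each punctured $K$-line in $\Hom(N,S_i)$. These are the fibres of the map to the projective space over $K$, and each has volume zero. By Fubini's rule, the remaining $P$ contribute nothing.
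\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Theorem~\ref{thm:kernel}, $\ev$ induces an isomorphism of graded algebras $U^+_\Q\to\Mcal_\sigma(\Gamma_d)$ with $e_i\mapsto F_i$. Regard $\Mcal_\sigma(\Gamma_d)^{\otimes2}$ as a space of functions on pairs of modules. Proposition~\ref{prop:coproduct} says that the coproduct of $U^+_\Q$, for which the $e_i$ are primitive, becomes evaluation on direct sums. The counit becomes evaluation at the zero module. Since $U^+_\Q$ is a graded connected cocommutative Hopf algebra, so is $\Mcal_\sigma(\Gamma_d)$.
\end{proof}

\section{Reduction of components and the integral basis}\label{sec:basis}

\subsection{The component geometry}
We return to $\OO=\C[[t]]$ and put $H_{i,k}=\OO_i/t^k\OO_i$. Consider the complex variety of $\Pi_k$-module structures on $\bigoplus_iH_{i,k}^{r_i}$. A module is \emph{$E$-filtered} if it has a filtration whose quotients are rings $H_{i,k}$, each placed at its vertex. The set $\Bcal_k(\br)$ consists of the components of largest dimension in the closure of the $E$-filtered locus. Write $\mathsf K_i(M)=\ker(M\to\fac_i(M))$ and $N_d(\br)=\sum_{i<j}d_i|c_{ij}|r_ir_j$. We use the following results of \cite[Theorems~1.1 and~1.2, Proposition~4.4, Section~5]{GLSIV}, for the symmetrizer $kD$.
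\begin{enumerate}
\item[(G1)] The set $\Bcal_k(\br)$ has $\dim U^+_{\Q,\br}$ elements, each of dimension $kN_d(\br)$.
\item[(G2)] If $M$ is general in $Z\in\Bcal_k(\br)$, then $M$, and every module obtained from it by repeatedly applying the $\mathsf K_i$, is $E$-filtered and has free $i$-top for every $i$.
\item[(G3)] For general $M\in Z$, let $p$ be the rank of $\fac_i(M)$. The modules $\mathsf K_i(M)$ are dense in a component $\mathsf K_iZ\in\Bcal_k(\br-p\alpha_i)$. The pair $(\mathsf K_iZ,p)$ determines $Z$, and the $i$th operators of the top crystal change $p$ by one while keeping $\mathsf K_iZ$ fixed. The socle crystal is defined dually.
\end{enumerate}

\subsection{Strings}
Fix a sequence of vertices $\bi=(i_1,\dots,i_s)$, and let $\bp\in\N^s$ satisfy $\sum_ap_a\alpha_{i_a}=\br$. For a module $M$ of rank $\br$, put $M^0=M$ and $M^a=\mathsf K_{i_a}(M^{a-1})$. We say that $M$ has \emph{string} $\bp$ if each $M^{a-1}/M^a$ is free of rank $p_a$ over the vertex ring. Let $X_k(\bp)$ be the constructible set of $\Pi_k$-modules with string $\bp$. The next lemma uses the description of extensions in \cite[Section~3]{GLSIV} and \cite[Lemma~5.1]{Fei}.

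\begin{lemma}\label{lem:strings}
For $l\le k$, reduction maps $X_k(\bp)$ onto $X_l(\bp)$. If $X_k(\bp)$ is nonempty, it is irreducible of dimension $kN_d(\br)$.
\end{lemma}
\begin{proof}
We induct on $s$, the case $s=0$ being trivial. Put $i=i_1$, $p=p_1$, $q=r_i-p$, $v=\sum_{j\ne i}|c_{ij}|r_j$, and $\bp'=(p_2,\dots,p_s)$. A point $M$ of $X_k(\bp)$, with $U=\mathsf K_i(M)$, amounts to the following data:
\begin{enumerate}
\item a direct summand $U_i\subseteq H_{i,k}^{r_i}$ of rank $q$;
\item a module structure on $U=U_i\oplus\bigoplus_{j\ne i}H_{j,k}^{r_j}$, with string $\bp'$ and with $A_i$ surjective;
\item an extension of $B_i:U_i\to\ker A_i$ to $H_{i,k}^{r_i}$.
\end{enumerate}
The surjectivity in (2) is an open condition that can be tested modulo $t$. When it holds, $\ker A_i$ is free of rank $v-q$ and commutes with reduction. So the three data reduce from level $k$ to level $l$, and they lift in turn from $l$ to $k$, the second by induction.

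The datum (1) ranges over a homogeneous space of dimension $kd_ipq$ for the connected group $\op{GL}_{r_i}(H_{i,k})$. Its fibre in $X_k(\bp)$ is a bundle of affine spaces, of dimension $kd_ip(v-q)$, over an open subset of $X_k(\bp')$. Thus a nonempty $X_k(\bp)$ is irreducible, of dimension $kd_ipv+kN_d(\br-p\alpha_i)=kN_d(\br)$.
\end{proof}

Call $\bi$ \emph{long} if it contains $|\br|$ consecutive blocks, each containing every vertex. A nonzero $E$-filtered module has a nonzero $i$-top for some $i$. So by (G2), a general module in any $Z\in\Bcal_k(\br)$ has a string along a long sequence.

\begin{proof}[Proof of Theorem~\ref{thmB}]
\emph{Components.} Fix a long $\bi$. Modules with a string are $E$-filtered, and the finitely many sets $X_k(\bp)$ are disjoint. By Lemma~\ref{lem:strings}, (G1) and the preceding paragraph, the closures of the nonempty $X_k(\bp)$ are exactly the elements of $\Bcal_k(\br)$, each occurring once. By the same lemma, the set of strings that occur does not depend on $k$, and reduction maps $\overline{X_k(\bp)}$ dominantly to $\overline{X_l(\bp)}$. This gives the compatible bijections. They are induced by reduction, so they do not depend on $\bi$.

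\emph{Crystals.} Choose $\bi=(i,\bi')$ with $\bi'$ long. For the component with string $\bp$, the pair in (G3) is $(\overline{X_k(\bp')},p_1)$. Hence the bijections respect the top crystal. For socles, use the duality $\Hom_{\OO/t^k}(-,\OO/t^k)$, twisted by the anti-involution of $\PP_d$ that fixes the $x_i$ and exchanges $a_{ij}^{(c)}$ with $a_{ji}^{(c)}$. The coefficient of $x_i^{d_i-1}$ identifies each $H_{i,k}$ with its dual. This gives an involution of the module variety that commutes with reduction, preserves the $E$-filtered locus, and exchanges tops with socles.

\emph{Functionals.} Let $Z_k$ be the components over $Z\in\Bcal_1(\br)$, with string $\bp$. Dominance gives a field $\kappa_Z=\bigcup_k\C(Z_k)$, and the generic points of the $Z_k$ form a lattice over $\kappa_Z[[t]]$. A lattice over $\Bbbk[[t]]$, with $\Bbbk$ algebraically closed, has all its reductions generic in the $Z_k$ exactly when it arises from an embedding $\kappa_Z\to\Bbbk$. Take such a lattice. Its reductions all have string $\bp$. A finitely generated $\Bbbk[[x_i]]$-module is free if all its reductions modulo $t^k$ are free. Applying this to the successive tops shows that the lattice has string $\bp$. Its generic fibre $M_Z$ therefore has string $\bp$ too, and is nilpotent.

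By Theorem~\ref{thm:kernel} over $\Bbbk((t))$, the formula $\lambda_Z^\mon(u)=\ev(u)(M_Z)$ defines a functional on $U^+_{\Q,\br}$. Any two choices of $\Bbbk$ embed in a third over $\kappa_Z$. Such an enlargement changes neither the Galois group of $\Bbbk((t))$ nor the geometric cohomology of the flag varieties. So $\lambda^\mon_Z$ depends only on $Z$.

\emph{Triangularity.} We finish with Lusztig's argument \cite{L00}. By \eqref{eq:volume} and \eqref{eq:last}, $\ev(z_i^p)/p!$ is the indicator of $S_i^p$. Consequently, the value of $\lambda^\mon_Z$ on
\[ m_{\mathbf q}=e_{i_s}^{(q_s)}\cdots e_{i_1}^{(q_1)} \]
is the volume of the set of chains $M_Z=N^0\supseteq\cdots\supseteq N^s=0$ with $N^{a-1}/N^a\cong S_{i_a}^{q_a}$. This holds for any sequence of vertices, so $\lambda^\mon_Z$ is integral on $U^+_{\Z,\br}$. As long as $q_a=p_a$, the members $N^a$ are forced to be the successive kernels $\mathsf K_{i_a}(N^{a-1})$. So there is exactly one chain if $\mathbf q=\bp$, and none if $\mathbf q>\bp$ lexicographically.

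As $Z$ ranges over $\Bcal_1(\br)$ and $\mathbf q$ over the strings that occur, the matrix $(\lambda_Z^\mon(m_{\mathbf q}))$ is thus integral and unitriangular. Hence $U^+_{\Z,\br}\to\Z^{\Bcal_1(\br)}$ is surjective. It is injective because, by (G1), its rational extension is a surjection between spaces of the same dimension.
\end{proof}

\end{document}
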